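\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcW}{\mathcal W}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\Db}{\overline D}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A wave-by-wave interaction functional]{A wave-by-wave interaction functional\\ for hyperbolic systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

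\begin{abstract}
For strictly hyperbolic systems with general flux, the known interaction functionals control the change of speed only after integration over all waves. We construct an explicit, local-in-time functional which controls it for each wave separately, with a bound linear in the total variation. In the scalar case the constant is optimal. The construction also yields a quadratic functional of Glimm's form with all the properties of the cost functional of Baitenov and Modena. As an application, the derivative of a vanishing viscosity solution is a superposition of generalized characteristics whose speeds have uniformly bounded variation.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth, strictly hyperbolic flux defined near $0\in\R^n$, and consider the Cauchy problem
\begin{equation}\label{eq:cl}
u_t+f(u)_x=0,\qquad u|_{t=0}=\bar u .
\end{equation}
The characteristic fields need not be genuinely nonlinear or linearly degenerate. We write $S_t\bar u$ for the vanishing viscosity solution of Bianchini and Bressan \cite{BB} and, for a small $\beta>0$ depending on $f$,
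\[
\mcD:=\{u\in\BV(\R;\R^n):\ \|u\|_\infty\leqslant\beta,\ \TV(u)\leqslant\beta\}.
\]

The variation of $u\in\mcD$ splits into a continuum of \emph{waves} $w$, each with a family and a speed $\xi(w)$. Interactions are modelled by \emph{Riemann cuts}, which replace the variation of $u$ on an interval by one jump. Baitenov and Modena \cite{BaM1,BaM2} found a functional of $u$ alone, of size $\TV(u)^2$, whose decrease in an interaction bounds the \emph{integral} over $w$ of the change of $\xi(w)$. Our main result removes the integral. The terms used in the three statements below are defined in Sections~\ref{s:def} and~\ref{s:int}.

\begin{thmA}
There is an explicit functional $\Upsilon(u;w)\geqslant0$, depending only on $u\in\mcD$ and on a wave $w$ of $u$, with the following properties.
\begin{enumerate}[(i)]
\item \underline{Linear bound}: $\Upsilon(u;w)\leqslant C\TV(u)$.
\item \underline{Interaction estimate}: if $\hat u$ is a Riemann cut of $u$, every wave $w$ of $u$ has a successor $\hat w$ in $\hat u$, and
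\[
|\xi(\hat w)-\xi(w)|\leqslant\Upsilon(u;w)-\Upsilon(\hat u;\hat w).
\]
\item \underline{Persistency}: if $u$ is piecewise constant, $\Upsilon$ is constant along each wave until two Riemann fans meet.
\end{enumerate}
If $n=1$ and waves are followed only until they are cancelled, no smallness is needed, and the optimal constant in \textup{(i)} is $\frac12\|f''\|_\infty$.
\end{thmA}

The construction also produces the quadratic functional
\begin{equation}\label{eq:Qintro}
\mcQ(u)=C_1V(u)^2+2C_1\mcQ^{\mathrm{trans}}(u)-\frac12\iint e(w,w')\,dw\,dw'.
\end{equation}
Here $V$ is the total strength of waves, $\mcQ^{\mathrm{trans}}$ is Glimm's transversal potential \cite{Gl}, and $e$ is a bounded kernel given by a closed formula.

\begin{thmB}
On $\mcD$, the functional $\mcQ$ has the following properties.
\begin{enumerate}[(i)]
\item \underline{Quadratic bound}: $0\leqslant\mcQ(u)\leqslant C\TV(u)^2$.
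\item \underline{Riemann cuts}: in every cut, the integral of $|\xi(\hat w)-\xi(w)|$ over the surviving waves is at most $4(\mcQ(u)-\mcQ(\hat u))$.
\item \underline{Persistency}: if $u$ is piecewise constant, $\mcQ(S_tu)=\mcQ(u)$ until two Riemann fans meet.
\item \underline{Approximation}: $\mcQ(u)$ is the supremum of $\mcQ$ over the finite samplings of $u$.
\item \underline{Stability}: $|\mcQ(\Phi\circ u)-\mcQ(u)|\leqslant CM^2\|\Phi-\mathrm{id}\|_{W^{1,\infty}}$ if $\Phi$ is Lipschitz and $\Phi\circ u\in\mcD$, where $M=\max\{\TV(u),\TV(\Phi\circ u)\}$.
\item \underline{Lower semicontinuity}: $\mcQ$ is lower semicontinuous in $\Lloc$.
\item \underline{Lyapunov property}: $t\mapsto\mcQ(S_t\bar u)$ is non-increasing for small $\bar u$.
\item \underline{Invariance}: $\mcQ$ is unchanged by increasing reparametrizations of $x$.
\end{enumerate}
\end{thmB}

Thus $\mcQ$ satisfies both main theorems of \cite{BaM2}. In (v), the factor $M^2$ replaces the factor $(1+M^2)M$ obtained there.

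Following \cite{Da}, we call a Lipschitz curve $\chi$ a \emph{generalized $k$-characteristic} of $u$ if, for a.e.\ $t$,
\begin{equation}\label{eq:char}
\lambda_k\big(u(t,\chi(t)+)\big)\leqslant\dot\chi(t)\leqslant\lambda_k\big(u(t,\chi(t)-)\big).
\end{equation}

\begin{thmC}
Let $\bar u$ be small, and let $u(t)=S_t\bar u$. Let $\Gamma_k$ be the set of generalized $k$-characteristics $\chi\colon[t^-,\infty)\to\R$, $t^-\geqslant0$, with
\[
\TV(\dot\chi)\leqslant C\TV(\bar u).
\]
\begin{enumerate}[(i)]
\item \underline{Existence}: for each $k$, a curve of $\Gamma_k$ starts from every point of $[0,\infty)\times\R$.
\item \underline{Superposition}: there is a measure $\Pi$, of mass at most $C\TV(\bar u)$, on quadruples $(\chi,t^-,t^+,r)$ such that, for all $\varphi\in C_c((0,\infty)\times\R)$,
\[
\iint\varphi(t,x)\,u_x(t,dx)\,dt=\int\!\!\int_{t^-}^{t^+}\varphi(t,\chi(t))\,r(t)\,dt\,d\Pi .
\]
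Here $\chi\in\bigcup_k\Gamma_k$, and $r(t)$ is a unit vector with $\TV(r)\leqslant C\TV(\bar u)$.
\end{enumerate}
\end{thmC}

\subsection{On the change of speed of a single wave}
For genuinely nonlinear systems of two equations, bounds on the variation of the speed along characteristics go back to Glimm and Lax \cite{GL}. Without convexity, shocks can split and merge again many times, and already the integrated estimate
\begin{equation}\label{eq:L1}
\int\TV_t\big(\xi(t,w)\big)\,dw\leqslant C\TV(\bar u)^2
\end{equation}
is delicate. It was studied in \cite{AM} and proved by Bianchini and Modena, for scalar laws in \cite{BMs} (see also \cite{BY}) and for systems in \cite{BMc}, with functionals that depend on the history of the solution. The papers \cite{BaM1,BaM2} prove \eqref{eq:L1} with a local-in-time functional. Estimate \eqref{eq:L1} makes the speed of almost every wave a $\BV$ function, but gives no uniform bound. Theorem~A gives
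\[
\sup_w\TV_t\big(\xi(t,w)\big)\leqslant C\TV(\bar u),
\]
which implies \eqref{eq:L1}. We have not found this estimate in the literature, even for $n=1$.

The supremum cannot be moved inside the sum over interactions. For Burgers' equation, let one shock absorb $m$ shocks of size $1/m$ in turn: the largest changes of speed add up to about $m/4$.

A Lagrangian representation for systems was proposed in \cite{Mo}, and \cite[Section 1.4]{BaM1} names its development as a goal. What Theorem~C adds is a bound that holds on every curve of the representation. It has two limitations. Forward characteristics need not be unique, and we do not prove the bound for \emph{all} of them. Nor do we exclude that waves of opposite sign travel together and cancel in the integral in (ii).

\subsection{On the construction}
From \cite{BaM1,BaM2} we take the framework of cuts and persistency, and the idea of subtracting from the total variation a cost stored in the jumps. Their cost is a supremum over all orders of merging. Ours comes from an integral formula for the convex envelope, Proposition~\ref{p:formula}. For systems, we compare two waves through the travelling wave equation at the wave itself, which keeps all errors pointwise. The cubic functional and the interaction estimates of \cite{Bi,BMc} are not needed. The tracing of individual waves goes back to Liu \cite{Liu}; our version is modelled on \cite{BMc}.

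\subsection{Structure of the paper}
Section~\ref{s:bond} contains the scalar tools, and Section~\ref{s:def} defines the functionals. Sections~\ref{s:int} and~\ref{s:pers} complete the proofs of Theorem~A and of items (i)--(iii) of Theorem~B. The remaining items are proved in Section~\ref{s:further}, and Theorem~C in Section~\ref{s:exact}.

\subsection{Notation}
The eigenvalues of $Df$ are $\lambda_1<\dots<\lambda_n$, with unit right eigenvectors $r_k$ and dual left eigenvectors $l_k$. Constants $C$ depend only on $f$, and $\beta$ is decreased finitely many times. A datum is \emph{small} if $\|\bar u\|_\infty+\TV(\bar u)\leqslant\beta_0$, for a suitable $\beta_0\ll\beta$. The convex envelope of $g$ on $I$ is $\conv_Ig$. Divided differences are written $g[y,y']$, with $g[y,y]=g'(y)$.

\section{The bond function and its properties}\label{s:bond}

\subsection{Definition of the bond}
Let $I=[a,b]$, $K\geqslant0$, and $g\in C^2(I)$ with $g''\geqslant-K$. Put $g_\e(y)=g(y)+\e y^2/2$ and
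\[
v=g-\conv_Ig,\qquad\sigma=(\conv_Ig)',
\]
with the convention $\sigma=g'$ if $a=b$.

\begin{definition}
The \emph{bond} $e(y)$ at $y\in I$ is the least $\e\geqslant0$ such that the tangent line to $g_\e$ at $y$ lies below $g_\e$ on $I$. The bond $e(y,y')$ between two points is the minimum of $e$ on the segment joining them.
\end{definition}

For $a<b$, Taylor's formula gives
\begin{equation}\label{eq:e}
e(y)=\max_{y'\in I}\Big(-2\int_0^1(1-t)\,g''\big(y+t(y'-y)\big)\,dt\Big)^+ .
\end{equation}
So $e$ is continuous, $0\leqslant e\leqslant K$, and $e$ increases with $I$. The number $e(y)$ is the opening of a touching paraboloid, as used in \cite{CC}. One may also read $1/e(y,y')$ as a collision time of sticky particles with initial velocity $g'$, cf.\ \cite{BG}. Set
\begin{align*}
a_\e(y)&=\max\big(\{a\}\cup\{y'\in[a,y]:e(y')\leqslant\e\}\big),\\
b_\e(y)&=\min\big(\{b\}\cup\{y'\in[y,b]:e(y')\leqslant\e\}\big),\\
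c^-(y)&=\int_a^ye(y',y)\,dy'=\int_0^K(y-a_\e(y))\,d\e,\\
c^+(y)&=\int_y^be(y,y')\,dy'=\int_0^K(b_\e(y)-y)\,d\e .
\end{align*}
The \emph{cost} of $y$ is $c(y)=\frac12(c^-(y)+c^+(y))\leqslant\frac K2|I|$. When needed, we write $c[g,I]$, $\sigma[g,I]$, and so on.

\subsection{A formula for the convex envelope}

\begin{prop}\label{p:formula}
For every $y\in I$,
\begin{align}
v(y)&=\frac12\int_0^K(y-a_\e(y))(b_\e(y)-y)\,d\e,\label{eq:v}\\
\sigma(y)&=g'(y)+\tfrac12\big(c^-(y)-c^+(y)\big),\label{eq:sigma}\\
\sigma(y)&=\max_{y'\in[a,y]}\ \min_{y''\in[y,b]}g[y',y''].\label{eq:minmax}
\end{align}
\end{prop}

\begin{proof}
We may assume $a<b$. An interior point is a contact point of $g_\e$ with its envelope exactly when $e\leqslant\e$ there. Hence $\conv_Ig_\e$ coincides on $[a_\e(y),b_\e(y)]$ with the chord of $g_\e$. Let $\mathrm{ch}_{y',y''}$ be the chord of $g$ over $[y',y'']$. Then
\[
(g_\e-\conv_Ig_\e)(y)=\max_{y'\leqslant y\leqslant y''}\Big\{g(y)-\mathrm{ch}_{y',y''}(y)-\frac\e2(y-y')(y''-y)\Big\},
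\]
and the maximum is attained at $(a_\e(y),b_\e(y))$. As a function of $\e$, the left side is therefore convex and Lipschitz, with derivative $-\frac12(y-a_\e)(b_\e-y)$ a.e. It vanishes at $\e=K$. This proves \eqref{eq:v}, which can be rewritten as
\[
v(y)=\frac12\int_a^y\int_y^be(y',y'')\,dy''\,dy' .
\]
Differentiating in $y$ gives \eqref{eq:sigma}.

Formula \eqref{eq:minmax} is classical in isotonic regression \cite{RWD}. It follows from
\[
g[y',b_0(y)]\leqslant\sigma(y)\leqslant g[a_0(y),y'']\qquad(y'\leqslant y\leqslant y'').
\]
For distinct nodes this holds because the tangent to $\conv_Ig$ at $y$ lies below $g$ and touches it at $a_0(y)$ and $b_0(y)$. For coinciding nodes it follows from \eqref{eq:sigma}.
\end{proof}

\subsection{Locality}

\begin{lemma}\label{l:local}
Let $I'=[a',b']\subseteq I$ and $\e\geqslant0$. Assume that $a'=a$ or $e(a')\leqslant\e$, and that $b'=b$ or $e(b')\leqslant\e$. Then $\max\{e[g,I],\e\}=\max\{e[g,I'],\e\}$ on $I'$.

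If $\e=0$, the functions $\sigma,v,c$ computed on $I$ and on $I'$ agree on $I'$. Every level set of $\sigma$ satisfies the assumption with $\e=0$.
\end{lemma}

\begin{proof}
Let $\e'\geqslant\e$, and suppose that the tangent $L$ to $g_{\e'}$ at $y\in I'$ lies below $g_{\e'}$ on $I'$. If $b'<b$, the tangent $L'$ at $b'$ lies below $g_{\e'}$ on $I$. Then $L'(y)\leqslant L(y)$ and $L'(b')\geqslant L(b')$, so $L\leqslant L'\leqslant g_{\e'}$ on $[b',b]$. The same argument works on $[a,a']$, and the first claim follows. The second follows from Proposition~\ref{p:formula}. For the third, note that $\sigma$ is constant near any point where $e>0$.
\end{proof}

\subsection{Change of the interval and of the flux}

\begin{prop}\label{p:interval}
Let $y\in I\subseteq\hat I$ and $g''\geqslant-K$ on $\hat I$, and let hats denote quantities computed on $\hat I$. Then, at $y$,
\begin{gather}
|\hat\sigma-\sigma|\leqslant\hat c-c,\qquad0\leqslant\hat v-v\leqslant|\hat I|\,(\hat c-c),\label{eq:gain}\\
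|\hat\sigma-\sigma|+\hat c-c\leqslant K|\hat I\setminus I|.\label{eq:lip}
\end{gather}
\end{prop}

\begin{proof}
Since $\hat e\geqslant e$ on $I$, we have $\hat a_\e\leqslant a_\e$ and $\hat b_\e\geqslant b_\e$. So \eqref{eq:gain} follows from \eqref{eq:v} and \eqref{eq:sigma}.

For \eqref{eq:lip}, by the triangle inequality and symmetry we may take $\hat I=[a,b+\delta]$. Since $\partial_{y''}g[y',y'']\geqslant-K/2$, formula \eqref{eq:minmax} gives
\begin{equation}\label{eq:slip}
0\leqslant\sigma-\hat\sigma\leqslant K\delta/2\quad\text{on }I .
\end{equation}
By \eqref{eq:sigma}, the left side of \eqref{eq:lip} is then $\hat c^+(y)-c^+(y)$. Put $\kappa=\hat e(y,b)$. If $\e\geqslant\kappa$, there is $y'\in[y,b]$ with $e(y')\leqslant\hat e(y')\leqslant\e$. Lemma~\ref{l:local}, applied to $[a,y']$ inside $I$ and inside $\hat I$, gives $\hat b_\e(y)=b_\e(y)$. Therefore
\begin{equation}\label{eq:cplus}
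\hat c^+(y)-c^+(y)\leqslant\kappa\delta+\int_0^\kappa(b-b_\e(y))\,d\e .
\end{equation}
We may assume $\kappa>0$. Write $\sigma_\e=\sigma[g_\e,I]$ and $\hat\sigma_\e=\sigma[g_\e,\hat I]$. The bond of $g_\kappa$ is $(e-\kappa)^+$, so \eqref{eq:sigma} gives $\sigma_\kappa=\sigma+\frac12\int_0^\kappa(a_\e+b_\e)\,d\e$. As $\sigma$ and $a_\e$ are non-decreasing in $y$,
\[
\frac12\int_0^\kappa(b-b_\e(y))\,d\e\leqslant\sigma_\kappa(b)-\sigma_\kappa(y).
\]
On the other hand, $\hat\sigma_\e(y)=\hat\sigma_\e(b)$ for $\e<\kappa$, and by continuity for $\e=\kappa$. Apply \eqref{eq:slip} to $g_\kappa$, whose second derivative is at least $-(K-\kappa)$. We get $\sigma_\kappa(b)-\sigma_\kappa(y)\leqslant(K-\kappa)\delta/2$. So the right side of \eqref{eq:cplus} is at most $K\delta$.
\end{proof}

For two functions $g,\hat g$ on the same interval, \eqref{eq:minmax}, the identity $v'=g'-\sigma$ and \eqref{eq:e} give, respectively,
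\begin{equation}\label{eq:flux}
\begin{gathered}
|\hat\sigma-\sigma|\leqslant\|\hat g'-g'\|_\infty,\qquad|\hat v-v|\leqslant2|I|\,\|\hat g'-g'\|_\infty,\\
|\hat c-c|\leqslant\tfrac12|I|\,\|\hat g''-g''\|_\infty .
\end{gathered}
\end{equation}

\section{Definition of the functionals}\label{s:def}

\subsection{The Riemann problem}
We recall the solver of \cite[Sections 4 and 14]{BB}; see also \cite[Section 2.1]{BMc} and \cite[Section 3.1]{BaM2}. It uses generalized eigenvectors $\tilde r_k$ and eigenvalues $\tilde\lambda_k$, which are $C^2$ functions of $(u,v,\sigma)$ near $(0,0,\lambda_k(0))$. To treat both signs at once, for a \emph{type} $(k,\vs)$ with $\vs=\pm1$ we put
\[
r(u,v,\sigma)=\vs\,\tilde r_k(u,\vs v,\sigma),\qquad\lambda(u,v,\sigma)=\tilde\lambda_k(u,\vs v,\sigma).
\]
Then $|r|=1$, $r(u,0,\sigma)=\vs r_k(u)$ and $\lambda(u,0,\sigma)=\lambda_k(u)$. In particular $|\partial_\sigma\lambda|\leqslant C|v|$.

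On a short interval $I$, and for a given small initial state, there is a unique Lipschitz solution $(u,v,\sigma)$ of
\begin{equation}\label{eq:curve}
u'=r(u,v,\sigma),\quad g'=\lambda(u,v,\sigma),\quad v=g-\conv_Ig,\quad\sigma=(\conv_Ig)'.
\end{equation}
It is called an \emph{exact curve}, with \emph{reduced flux} $g$ and strength $\vs|I|$. Two small states $u^L,u^R$ are joined by a unique chain of exact curves of the families $1,\dots,n$. Their strengths $s_k$ satisfy $C^{-1}|u^R-u^L|\leqslant\sum|s_k|\leqslant C|u^R-u^L|$. In the solution of the Riemann problem, the point $y$ of each curve travels with speed $\sigma(y)$.

Since $\sigma'=0$ where $v>0$, and $\partial_\sigma\lambda=0$ where $v=0$, we have
\begin{equation}\label{eq:H}
g''=H(u,v,\sigma),\qquad H:=\partial_u\lambda\cdot r+(\lambda-\sigma)\,\partial_v\lambda .
\end{equation}
So $g\in C^2$, and Section~\ref{s:bond} applies with $K=\sup|H|$, the supremum being taken over all types.

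\subsection{Waves}
Let $u\in\BV$ take small values, and let $s_k(x)$ be the strengths for the Riemann problem $(u(x-),u(x+))$. The set of \emph{waves} of $u$ is
\[
\mcW(u)=\{w=(x,k,y):\ x\in\R,\ 1\leqslant k\leqslant n,\ 0\leqslant y\leqslant|s_k(x)|\},
\]
ordered lexicographically. So a wave is a marked point $y$ on the $k$-th exact curve at $x$. To it we attach:
\begin{itemize}
\item its \emph{data} $z(w)=(p,d,\xi):=(u,v,\sigma)(y)$, normed by $|z|=|p|+|d|+|\xi|$;
\item its interval $I(w)=[-y,|s_k(x)|-y]$, the domain of the curve seen from $w$;
\item its cost $c(w)$, the cost of $y$ for the reduced flux of the curve.
\end{itemize}
If $s_k(x)=0$ we call $w$ \emph{trivial}. Then $I(w)=\{0\}$, $c(w)=0$ and $z(w)=(p,0,\lambda_k(p))$.

The measure $dw$, called \emph{mass}, is $dy$ on the curves at jump points, plus $|\mu_k^{\mathrm{cont}}|$ on the $k$-waves at continuity points. Here $\mu_k^{\mathrm{cont}}=\langle l_k(u),u_x^{\mathrm{cont}}\rangle$. The mass has no atoms. The sign $\vs(w)$ is that of $s_k(x)$ or, for trivial waves, a Borel choice of the sign of $\mu_k^{\mathrm{cont}}$. With $r(w):=r(z(w))$ we have
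\begin{equation}\label{eq:state}
u_x=\int r(w)\,\delta_{x(w)}\,dw,\qquad p(w)=u(-\infty)+\int_{w'<w}r(w')\,dw'.
\end{equation}
The total mass $V(u)$ is comparable to $\TV(u)$.

\subsection{Definition of $\mcQ$ and $\Upsilon$}
Two waves are \emph{approaching} if the one that comes first has the strictly larger family. Let $T(u;w)$ be the mass of the waves approaching $w$.

\begin{definition}
For constants $C_1\geqslant1+K/2$ and $C_2>0$, to be fixed in Section~\ref{ss:proof}, put
\begin{gather*}
q(u;w)=C_1\big(V(u)+T(u;w)\big)-c(w),\qquad\mcQ(u)=\int q(u;w)\,dw,\\
\Upsilon(u;w)=2q(u;w)+C_2\mcQ(u).
\end{gather*}
\end{definition}

Let $e(w,w')$ be the bond between $w$ and $w'$ if they lie on the same exact curve, and $0$ otherwise. Then $\mcQ$ is given by \eqref{eq:Qintro}, and it is the double integral of a bounded positive kernel. Since $c\leqslant KV/2$,
\begin{equation}\label{eq:bounds}
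V(u)\leqslant q(u;w)\leqslant2C_1V(u).
\end{equation}
This proves item (i) of Theorems A and B.

\section{Interaction estimate}\label{s:int}

\subsection{Successors}\label{ss:succ}
Let $u\in\mcD$, let $J$ be an interval and $\hat x\in J$. The \emph{Riemann cut} $\hat u\in\mcD$ is defined by
\[
\hat u(-\infty)=u(-\infty),\qquad\hat u_x=u_x|_{\R\setminus J}+u_x(J)\,\delta_{\hat x}.
\]
Let $\hat s_k$ be the strengths of the new jump. Let $M_k$ be the mass of the $k$-waves of $u$ in $J$, and $\Sigma_k$ the integral of their sign. The amounts of cancellation and of error are
\[
N=\sum_k(M_k-|\Sigma_k|),\qquad E=\sum_k|\hat s_k-\Sigma_k|.
\]
Put $m_k=\min\{|\Sigma_k|,|\hat s_k|\}$ if $\Sigma_k\hat s_k>0$, and $m_k=0$ otherwise.

A wave outside $J$ is its own successor, and we say that it survives. For a $k$-wave $w$ in $J$, let $P(w)$ be the integral of $\vs\cdot\operatorname{sgn}\hat s_k$ over the $k$-waves in $J$ that precede $w$. Its \emph{successor} is
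\[
\hat w=(\hat x,k,\hat y),\qquad\hat y=\min\Big\{m_k,\ \sup_{w'\leqslant w}P(w')^+\Big\}.
\]
It \emph{survives} if $m_k>0$, $\vs(w)=\operatorname{sgn}\hat s_k$ and $\hat y=P(w)$. Otherwise it is \emph{lost}.

As a function of the mass coordinate, $P$ is Lipschitz with slope $\pm1$. Hence $\hat y$ has slope $1$ a.e.\ on the survivors and $0$ a.e.\ elsewhere. In other words, $\hat y$ is the mass of the surviving $k$-waves in $J$ before $w$, and $w\mapsto\hat w$ carries the mass of the survivors to $dy$ on $[0,m_k]$. The waves $(\hat x,k,y)$ with $y>m_k$ are \emph{created}. The lost mass $\rho_-$ and the created mass $\rho_+$ satisfy
\begin{equation}\label{eq:rho}
\rho_-\geqslant N,\qquad\rho_+\leqslant E,\qquad\rho_-+\rho_+=N+E.
\end{equation}

Finally, put $D(w)=|z(\hat w)-z(w)|$, and let $\Db$ be the integral of $D$ over the survivors. When $J$ contains just two jumps, our pairing is that of \cite[Definition 5.1]{BaM2}, so $\Db$ bounds the change of speed $\Delta\sigma$ defined there.

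\begin{theorem}[Interaction estimate]\label{t:int}
For suitable $C_1,C_2,\beta$, every Riemann cut of $u\in\mcD$ satisfies
\begin{gather}
D(w)\leqslant\Upsilon(u;w)-\Upsilon(\hat u;\hat w)\quad\text{for every }w\in\mcW(u),\label{eq:main}\\
\Db+V(u)N\leqslant4\big(\mcQ(u)-\mcQ(\hat u)\big),\qquad E\leqslant C\big(\mcQ(u)-\mcQ(\hat u)\big).\label{eq:mainQ}
\end{gather}
\end{theorem}

This contains item (ii) of Theorems A and B. The main step is a comparison between two waves.

\subsection{Comparison of two waves}
Fix a type and a length $\ell\leqslant C\beta$. Given the data $z=(p,d,\xi)$ of a wave, solve on $[-\ell,\ell]$ the travelling wave equation with frozen speed,
\[
u_z'=r(u_z,v_z,\xi),\qquad v_z'=\lambda(u_z,v_z,\xi)-\xi,\qquad(u_z,v_z)(0)=(p,d).
\]
Put $g_z(y)=v_z(y)+\xi y$. Then $g_z'=\lambda(u_z,v_z,\xi)$ and $g_z''=H(u_z,v_z,\xi)$. For waves on curves of length at most $\ell$ we have $|v_z|\leqslant C\ell$. So Gronwall's lemma and $|\partial_\sigma\lambda|\leqslant C|v|$ give
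\begin{equation}\label{eq:gz}
\|g_{\hat z}''-g_z''\|_\infty\leqslant C|\hat z-z|,\qquad
\|g_{\hat z}'-g_z'\|_\infty\leqslant C\big(|\hat p-p|+|\hat d-d|+\ell|\hat\xi-\xi|\big).
\end{equation}
The next lemma shows that $g_z$ can replace the reduced flux.

\begin{lemma}\label{l:profile}
If a wave has data $z$, interval $I$ with $|I|\leqslant\ell$, and cost $c$, then
\[
\xi=\sigma[g_z,I](0),\qquad d=v[g_z,I](0),\qquad c=c[g_z,I](0).
\]
\end{lemma}

\begin{proof}
Let $(u,v,\sigma)$ be the exact curve, parametrized on $I$, and $g$ its reduced flux. We first show that $v_z\geqslant0$ on $I$.

For $y\geqslant0$, the function $m(y)=\int_0^y(\sigma-\xi)$ is nonnegative and non-decreasing. Since $v'=\lambda(u,v,\sigma)-\sigma$, Gronwall's lemma gives $|u_z-u|+|v_z-v|\leqslant Cm$. Moreover,
\[
|(v_z-v-m)'|=|\lambda(u_z,v_z,\xi)-\lambda(u,v,\sigma)|\leqslant Cm+C|v|\,m'.
\]
Hence $|v_z-v-m|\leqslant C\ell m\leqslant m$, and so $v_z\geqslant v\geqslant0$. The case $y\leqslant0$ is symmetric.

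On $I'=\{\sigma=\xi\}=[a',b']$, the pairs $(u,v)$ and $(u_z,v_z)$ solve the same Cauchy problem, so $g_z'=g'$ there. If $b'<\max I$, then $e[g,I](b')=0$ by Lemma~\ref{l:local}. Thus $v_z(b')=v_z'(b')=0$, and $v_z\geqslant0$ gives $e[g_z,I](b')=0$. The same holds at $a'$. By Lemma~\ref{l:local}, for both $g$ and $g_z$ the values of $\sigma,v,c$ at $0$ can be computed on $I'$, where the two functions differ by a constant.
\end{proof}

\begin{prop}\label{p:compare}
Consider two marked points on exact curves of the same type and of length at most $\ell\leqslant C\beta$. Denote their data, intervals and costs by $z,I,c$ and $\hat z,\hat I,\hat c$. Then
\begin{gather}
\tfrac12|\hat z-z|\leqslant\hat c-c+C\big(|\hat p-p|+|I\setminus\hat I|\big),\label{eq:cmp1}\\
|\hat c-c|\leqslant K|I\triangle\hat I|+C\ell|\hat z-z|.\label{eq:cmp2}
\end{gather}
A curve of length zero may be given either sign.
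\end{prop}

\begin{proof}
Let $\sigma_1,v_1,c_1$ be the values at $0$ of $\sigma,v,c$ for the pair $[g_z,\hat I]$. Use Lemma~\ref{l:profile}, and apply Proposition~\ref{p:interval} to $I\cap\hat I\subseteq I$ and to $I\cap\hat I\subseteq\hat I$. With $Y=c_1-c+2K|I\setminus\hat I|$, we obtain
\[
|\sigma_1-\xi|\leqslant Y,\qquad|v_1-d|\leqslant\ell Y,\qquad|c_1-c|\leqslant K|I\triangle\hat I|.
\]
Now replace $g_z$ by $g_{\hat z}$, and put $\eta=\|g_{\hat z}'-g_z'\|_\infty$. By \eqref{eq:flux}, \eqref{eq:gz} and Lemma~\ref{l:profile},
\[
|\hat\xi-\xi|\leqslant Y+\eta,\qquad|\hat d-d|\leqslant\ell Y+2\ell\eta,\qquad|\hat c-c_1|\leqslant C\ell|\hat z-z|.
\]
This proves \eqref{eq:cmp2}. Inserting the first two bounds in \eqref{eq:gz} gives $\eta\leqslant C(|\hat p-p|+\ell Y)$. Hence $|\hat z-z|\leqslant\frac32Y+C|\hat p-p|$ for small $\beta$. Finally,
\[
Y\leqslant\hat c-c+2K|I\setminus\hat I|+C\ell|\hat z-z|,
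\]
and absorbing the last term gives \eqref{eq:cmp1}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:int}}\label{ss:proof}
Write $V=V(u)$, and let $u_J$ be the left state of the new jump. Note that $V(\hat u)\leqslant CV$.

\emph{Step 1 (strengths).} By \eqref{eq:state}, the integral of $r(w)$ over the waves in $J$ is the same for $u$ and $\hat u$. For survivors, $|r(\hat w)-r(w)|\leqslant CD(w)$. For lost or created $k$-waves, $|r(w)-\vs(w)r_k(u_J)|\leqslant CV$. Hence, by \eqref{eq:rho},
\[
\Big|\sum_k(\hat s_k-\Sigma_k)\,r_k(u_J)\Big|\leqslant C\Db+CV(N+E).
\]
The vectors $r_k(u_J)$ form a basis and $V$ is small, so
\begin{equation}\label{eq:E}
E\leqslant C(\Db+VN).
\end{equation}

\emph{Step 2 (one wave).} Let $w$ be in $J$, and let $\theta(w)$ be the mass of the survivors in $J$ that approach $w$. Up to a null set, these are exactly the survivors whose order relative to $w$ is reversed by the cut. So \eqref{eq:state} gives
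\[
|p(\hat w)-p(w)|\leqslant\theta(w)+N+E+C\Db .
\]
The survivors on the curve of $w$ are mapped to the curve of $\hat w$, on the same side of the marked point. Thus $|I(w)\setminus I(\hat w)|\leqslant\rho_-$. By \eqref{eq:cmp1},
\begin{equation}\label{eq:one}
\tfrac12D(w)\leqslant c(\hat w)-c(w)+C_0\big(\theta(w)+N+E+\Db\big),
\end{equation}
with $C_0$ depending only on $f$, unless $w$ and $\hat w$ are nontrivial and of opposite sign. In that case the whole curve of $w$ is lost, so $|I(w)|\leqslant\rho_-$. Replacing $w$ by a trivial wave with the same state $p$ changes $z$ and $c$ by at most $C\rho_-$, and \eqref{eq:one} follows again. For $w$ outside $J$, \eqref{eq:one} is obvious with $\theta(w):=0$.

No two waves at $\hat x$ are approaching. Therefore, for every $w$,
\[
T(\hat u;\hat w)\leqslant T(u;w)-\theta(w)+E,\qquad V(\hat u)\leqslant V-N+E.
\]
Fix $C_1=\max\{C_0,1+K/2\}$. Combining these bounds with \eqref{eq:one} and \eqref{eq:E}, we find $C_3$ such that
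\begin{equation}\label{eq:q}
q(u;w)-q(\hat u;\hat w)\geqslant\tfrac12D(w)-C_3(\Db+VN)\quad\text{for every }w.
\end{equation}

\emph{Step 3 (all waves).} Integrate \eqref{eq:q} over the survivors. By \eqref{eq:bounds} and \eqref{eq:rho}, the lost waves contribute at least $VN$ to $\mcQ(u)$, and the created waves at most $CVE$ to $\mcQ(\hat u)$. So, for small $\beta$,
\[
\mcQ(u)-\mcQ(\hat u)\geqslant\tfrac12\Db+VN-CV(\Db+VN)\geqslant\tfrac14(\Db+VN).
\]
Together with \eqref{eq:E}, this is \eqref{eq:mainQ}. Now \eqref{eq:main} follows from \eqref{eq:q} with $C_2=8C_3$.\qed

\subsection{The scalar case}
Let $n=1$, $f\in C^2$ and $K=\|f''\|_\infty<\infty$. For arbitrary $u\in\BV$, put
\[
\Upsilon_1(u;w)=\tfrac K2\TV(u)-c(w)\in\big[0,\tfrac K2\TV(u)\big].
\]

\begin{theorem}
In every Riemann cut, every surviving wave satisfies
\[
|\xi(\hat w)-\xi(w)|\leqslant\Upsilon_1(u;w)-\Upsilon_1(\hat u;\hat w).
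\]
For $f(u)=u^2/2$, no nonnegative functional with this property is bounded by a smaller multiple of $\TV(u)$.
\end{theorem}

\begin{proof}
Here $E=0$ and $N=\TV(u)-\TV(\hat u)$, and the lost waves of each sign have mass $N/2$. Hence $|I(w)\setminus I(\hat w)|\leqslant N/2$. A survivor keeps its state $p$, so both reduced fluxes are restrictions of $y\mapsto\vs f(p+\vs y)$. Let $\sigma_0,c_0$ be computed at $0$ on $I(w)\cap I(\hat w)$. By \eqref{eq:lip} and \eqref{eq:gain},
\[
|\xi(w)-\sigma_0|\leqslant\tfrac K2N-(c(w)-c_0),\qquad|\xi(\hat w)-\sigma_0|\leqslant c(\hat w)-c_0 .
\]
Adding these gives the estimate. For optimality, merge two Burgers shocks of sizes $\eta$ and $1-\eta$. The waves of the first one change speed by $(1-\eta)/2$, and $\eta>0$ is arbitrary.
\end{proof}

\section{Persistency and the Glimm scheme}\label{s:pers}

\begin{theorem}[Persistency]\label{t:pers}
Let $u\in\mcD$ be locally constant outside a finite set $F$, and let $t$ be so small that the Riemann fans issuing from $F$ have not met. Each wave $w$ located in $F$ corresponds to a wave $w_t$ of $S_tu$, located at $x(w)+t\xi(w)$, with the same data and cost. Moreover $V$ and $\mcQ$ are unchanged, and $\Upsilon(S_tu;w_t)=\Upsilon(u;w)$.
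\end{theorem}

\begin{proof}
Let $I'$ be the level set of $\sigma$ that contains the marked point. By Lemma~\ref{l:local}, the restriction of the curve to $I'$ solves \eqref{eq:curve} on $I'$, with the same cost. By uniqueness it is the exact curve of $S_tu$ at $x(w)+t\xi(w)$. This defines $w_t$, which is trivial if $I'$ is a point.

The nondegenerate level sets account for all jumps of $S_tu$. On the rest of the curve $v=0$, so $r=\vs r_k(u)$, and the image of $\vs\,dy$ is $\mu_k^{\mathrm{cont}}$ (cf.\ \cite[Section 6]{BaM2}). Thus $w\mapsto w_t$ preserves order, family and mass, and its image has full mass. So it preserves $V$, $T$ and $q$.
\end{proof}

The same proof applies to $\Upsilon_1$. This completes Theorem~A and item (iii) of Theorem~B.

After a linear change of $(t,x)$, all speeds lie in $(0,1)$. The Glimm scheme with mesh $h$ and sampling sequence $\vartheta_i\in[0,1)$ alternates two operations. It solves the Riemann problems at the grid points for a time $h$. Then, at time $ih$, it cuts each interval $((j-1+\vartheta_i)h,(j+\vartheta_i)h]$ to the point $jh$. A \emph{trajectory} is obtained by starting from any wave at any grid point, at a time $t^-$, and following $w\mapsto w_t$ and $w\mapsto\hat w$ forever.

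\begin{corollary}\label{c:glimm}
Let $\bar u$ be a small step function with finitely many jumps. For any mesh and any sampling sequence, the Glimm approximation stays in $\mcD$, with total variation at most $C\TV(\bar u)$, and $\mcQ$ is non-increasing along it. The total created mass is at most $C\TV(\bar u)^2$. Along every trajectory,
\[
\TV_t\big(z(t)\big)\leqslant C\TV(\bar u).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:rho}, \eqref{eq:mainQ} and Theorem~\ref{t:pers}, both $\mcQ$ and $V+C\mcQ$ are non-increasing while the approximation is in $\mcD$. This keeps it in $\mcD$. Now sum \eqref{eq:mainQ} over all cuts, and \eqref{eq:main} along the trajectory.
\end{proof}

From now on, $(\vartheta_i)$ is a sequence in which any $M$ consecutive terms have discrepancy at most $C(1+\log M)/M$; see \cite{BrM}. For such a sequence and small data, the Glimm approximations converge in $L^1$ to the vanishing viscosity solution as $h\to0$ \cite{MB}.

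A \emph{finite sampling} of $u$ is a step function with consecutive values $u(x_0),\dots,u(x_m)$, where $x_0<\dots<x_m$ are continuity points of $u$. Let $\bar u$ be small. By continuity of the semigroup, finite speed of propagation and a diagonal argument, there are Glimm approximations $u^\nu$ with mesh $h_\nu\to0$, starting from finite samplings of $\bar u$, such that
\begin{equation}\label{eq:conv}
u^\nu(t)\to S_t\bar u\quad\text{in }\Lloc\text{ for every }t.
\end{equation}
Here we freeze $u^\nu$ on each $[ih_\nu,(i+1)h_\nu)$ at its value just after the cuts at time $ih_\nu$.

\section{Further properties of $\mcQ$}\label{s:further}

Item (viii) of Theorem~B is immediate, since $\mcQ$ sees the positions of waves only through their order. The other items rest on two lemmas.

\begin{lemma}\label{l:step}
Let $u,\hat u\in\mcD$ be step functions with consecutive values $u_0,\dots,u_m$ and $\hat u_0,\dots,\hat u_m$, and with total variation at most $M$. Put $\ell_i=|u_i-u_{i-1}|+|\hat u_i-\hat u_{i-1}|$ and
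\[
\eta_i=|(\hat u_i-\hat u_{i-1})-(u_i-u_{i-1})|+\ell_i\,|\hat u_{i-1}-u_{i-1}|.
\]
Then $|\mcQ(\hat u)-\mcQ(u)|\leqslant CM\sum_i\eta_i$.
\end{lemma}

\begin{proof}
At the $i$-th jump, pair the waves with the same type and the same coordinate $y$. The unpaired mass is $E_i=\sum_k|\hat s_k-s_k|$. Let $D_i$ be the supremum of $|\hat z-z|$ over the pairs. For each pair, $|I\triangle\hat I|\leqslant E_i$ and
\[
|\hat p-p|\leqslant|\hat u_{i-1}-u_{i-1}|+E_i+C\ell_iD_i .
\]
So Proposition~\ref{p:compare} gives $D_i\leqslant C(|\hat u_{i-1}-u_{i-1}|+E_i)$. Write both jumps as integrals of $r(w)$ and subtract, as in Step~1 above. We get $E_i\leqslant C(\eta_i+\ell_iD_i+\beta E_i)$, and hence $E_i+\ell_iD_i\leqslant C\eta_i$. By \eqref{eq:cmp2}, paired costs differ by at most $C\eta_i$. The claim follows from the definition of $\mcQ$.
\end{proof}

\begin{lemma}\label{l:sup}
Let $u\in\mcD$, and let $\Theta$ be a dense set of continuity points of $u$. Then $\mcQ(u)$ is the supremum of $\mcQ$ over the finite samplings of $u$ at points of $\Theta$.
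\end{lemma}

\begin{proof}
A sampling is obtained by discarding the waves outside $[x_0,x_m]$ and making finitely many cuts. Neither operation increases $\mcQ$: the first because its kernel is positive, the second by \eqref{eq:mainQ}.

Conversely, let $\eta>0$. Partition $\R$ into finitely many intervals $J$, each of which is a point or carries mass $\ell_J\leqslant\eta$. The total variation of a measure is a supremum over interval partitions, so after refining we may assume $\sum_JN_J\leqslant\eta$.

A cut on a point changes nothing. In a cut on any other $J$, all waves involved satisfy $|r(w)-\vs r_k(u_J)|\leqslant C\ell_J$, so $E\leqslant C\ell_J^2$. The mass of each family in $J$ therefore changes by at most $N_J+C\ell_J^2$, while pairs of waves inside $J$ contribute at most $C\ell_J^2$ to $\mcQ$. Hence all the cuts together change $\mcQ$ by at most $C\eta$.

The values of the resulting step function are one-sided limits of $u$, taken in order. They can be approximated by a sampling at points of $\Theta$, and Lemma~\ref{l:step} concludes the proof.
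\end{proof}

\begin{proof}[Proof of Theorem~B, items \textup{(iv)--(vii)}]
Item (iv) is Lemma~\ref{l:sup}.

For (v), apply Lemma~\ref{l:step} to samplings of $u$ and $\Phi\circ u$ at the same points. Then $\eta_i\leqslant C\ell_i\|\Phi-\mathrm{id}\|_{W^{1,\infty}}$, and we take suprema by Lemma~\ref{l:sup}.

For (vi), let $u_m\to u$ in $\Lloc$. Pass to a subsequence that realizes $\liminf\mcQ(u_m)$ and converges on a dense set $\Theta$ of common continuity points. By Lemma~\ref{l:step}, $\mcQ$ converges on each fixed sampling in $\Theta$. Lemma~\ref{l:sup} then gives $\mcQ(u)\leqslant\liminf\mcQ(u_m)$.

For (vii), Corollary~\ref{c:glimm} and (iv) give $\mcQ(u^\nu(t))\leqslant\mcQ(\bar u)$. By \eqref{eq:conv} and (vi), $\mcQ(S_t\bar u)\leqslant\mcQ(\bar u)$. For $\beta_0$ small enough, the same argument applies with $S_s\bar u$ in place of $\bar u$.
\end{proof}

\section{Waves of the exact solution}\label{s:exact}

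We prove Theorem~C, using the approximations \eqref{eq:conv}. Put $\delta=\TV(\bar u)$.

\emph{Step 1 (compactness of trajectories).} Consider a trajectory of $u^\nu$ starting at time $t^-$, with grid position $x^\nu(t)$ and data $z(t)=(p,d,\xi)(t)$. Extend $z$ as a constant to $[0,t^-]$. Put $\chi(t)=x_0+\int_0^t\xi$, with $x_0$ chosen so that $\chi(t^-)=x^\nu(t^-)$.

We compare $x^\nu$ and $\chi$ by Liu's argument \cite{Liu}. At time $ih_\nu$ the wave advances by one cell if its speed exceeded $\vartheta_i$, and otherwise stays. Over $M$ consecutive steps, the increments of $x^\nu$ and $\chi$ therefore differ by at most $Mh_\nu$ times the sum of the oscillation of $\xi$ and the discrepancy. By Corollary~\ref{c:glimm},
\begin{equation}\label{eq:liu}
\sup_{t^-\leqslant t\leqslant\tau}|x^\nu(t)-\chi(t)|\leqslant C\Big(Mh_\nu+\tau\,\frac{1+\log M}{M}\Big).
\end{equation}
With $M\approx h_\nu^{-1/2}$, this tends to $0$ uniformly over all trajectories.

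Record a trajectory as $\omega=(k,\vs,t^-,t^+,x_0,z)$. Here $\vs$ is its initial sign, and $t^+$ is the first time at which the wave is lost. Allow $t^\pm$ and $x_0$ to be infinite, and give the functions $z$, which satisfy $\TV(z)\leqslant C\delta$, the $\Lloc$ topology. By Helly's theorem, all $\omega$ lie in a fixed compact metric space.

\emph{Step 2 (superposition).} Let $\Pi^\nu$ be the image, under the map sending a wave to its trajectory, of the mass of the initial waves and of all created waves. Its total mass is at most $C\delta$, so $\Pi^\nu\rightharpoonup\Pi$ along a subsequence. At each time $t$, the trajectories with $t^-\leqslant t<t^+$ reproduce the waves of $u^\nu(t)$, with their mass and type.

Let $\mathfrak m^\nu$ be the measure $dw\,dt$ on the waves of $u^\nu$, viewed in the variables $(t,x,k,\vs,z)$. For $\phi\in C_c$, the map
\[
\omega\longmapsto\int_{t^-}^{t^+}\phi\big(t,\chi(t),k,\vs,z(t)\big)\,dt
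\]
is continuous. By \eqref{eq:liu}, $\int\phi\,d\mathfrak m^\nu$ converges to its integral against $\Pi$, which we denote by $\int\phi\,d\mathfrak m$. Take $\phi=\varphi(t,x)\,r(z)$ and use \eqref{eq:state}. This gives the formula in Theorem~C(ii), with $r(t)=r(z(t))$. The $\omega$ with $x_0$ or $t^-$ infinite do not contribute and are discarded.

Two Lipschitz functions have the same derivative a.e.\ on the set where they coincide. Hence, for every Lipschitz curve $\chi_0$,
\begin{equation}\label{eq:tangent}
\mathfrak m\big(\{x=\chi_0(t),\ \xi\neq\dot\chi_0(t)\}\big)=0 .
\end{equation}

\emph{Step 3 (limits are characteristics).} Let $\chi_0$, starting at $t^-$, be a limit of trajectories $w^\nu(t)$ of the family $k$. Their speeds $\xi^\nu$ converge to $\dot\chi_0$ in $\Lloc$, and $\TV(\dot\chi_0)\leqslant C\delta$. We prove the second inequality in \eqref{eq:char}; the first is symmetric.

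Fix $[t_1,t_2]\subset(t^-,\infty)$ and $\rho>0$. Fix also $\eta>0$ smaller than the gaps between the speeds of different families. For large $\nu$, the wave $w^\nu(t)$ is within $\rho$ of $\chi_0(t)$ on $[t_1,t_2]$. Let $B^\nu(t)$ be the mass of the waves $w$ of $u^\nu(t)$ with
\[
|x(w)-\chi_0(t)|\leqslant2\rho,\qquad|\xi(w)-\xi^\nu(t)|>\eta .
\]
We claim that, for a.e.\ $\alpha\in(\rho,2\rho)$,
\begin{equation}\label{eq:lax}
\xi^\nu(t)\leqslant\lambda_k\big(u^\nu(t,\chi_0(t)-\alpha)\big)+\eta+CB^\nu(t).
\end{equation}
Consider $w^\nu(t)$ and the earlier waves on the jumps to the right of $\chi_0(t)-\alpha$. Let $w'$ be the first of them with $|\xi(w')-\xi^\nu(t)|\leqslant\eta$. It is a $k$-wave, and it is the left endpoint of a level set of $\sigma$ on its curve. So $v=c^-=0$ there, and \eqref{eq:sigma} gives $\xi(w')\leqslant\lambda_k(p(w'))$. All the mass between $\chi_0(t)-\alpha$ and $w'$ is counted in $B^\nu(t)$. Thus $|p(w')-u^\nu(t,\chi_0(t)-\alpha)|\leqslant B^\nu(t)$, which proves \eqref{eq:lax}.

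Average in $\alpha$, integrate in $t$, and let $\nu\to\infty$. The mass at each time is bounded, and $\dot\chi_0$ is continuous outside a countable set. So the weak convergence $\mathfrak m^\nu\rightharpoonup\mathfrak m$ yields
\begin{multline*}
\frac1\rho\int_\rho^{2\rho}\!\int_{t_1}^{t_2}\Big(\dot\chi_0(t)-\lambda_k\big(u(t,\chi_0(t)-\alpha)\big)-\eta\Big)^+dt\,d\alpha\\
\leqslant C\,\mathfrak m\big(\{t_1\leqslant t\leqslant t_2,\ |x-\chi_0(t)|\leqslant2\rho,\ |\xi-\dot\chi_0(t)|\geqslant\eta/2\}\big).
\end{multline*}
As $\rho\to0$, the right side tends to $0$ by \eqref{eq:tangent}. Letting then $\eta\to0$, we obtain $\dot\chi_0(t)\leqslant\lambda_k(u(t,\chi_0(t)-))$ for a.e.\ $t$. Hence $\chi_0\in\Gamma_k$.

\emph{Step 4 (conclusion).} Every point of the support of $\Pi$ is a limit of trajectories, so Step~3 completes the proof of (ii). For (i), take trajectories of $k$-waves starting from grid points that converge to the given point. A subsequence converges by Step~1, and its limit belongs to $\Gamma_k$ by Step~3.\qed

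\end{document}
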